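\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{introA}{Theorem \ref{mainthm}}
\newtheorem*{introB}{Theorem \ref{counter}}
\newtheorem*{introC}{Theorem \ref{allgroups}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{exA}{Example}

\newcommand{\topp}{\mathsf{Top}}
\newcommand{\itop}{\mathsf{isvt\text{-}Top}}
\newcommand{\imap}{\mathsf{Map_{isvt}}}
\newcommand{\map}{\mathsf{Map}}
\newcommand{\fun}{\mathsf{Fun}}
\newcommand{\term}{\triangleright}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hL}{\widehat{\mathcal{L}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\DeclareMathOperator{\interior}{int}

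\title{An isovariant Elmendorf's theorem for topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yeakel proved that for a finite group $G$, the homotopy theory of $G$-spaces and isovariant maps is that of diagrams on the link orbit category. We extend this Quillen equivalence to all locally compact groups, and to Hausdorff groups whenever the isotropy groups considered are all locally compact or all closed and normal. We show that the statement is false for a separable metrizable group with an abelian subgroup of index two. After the morphism spaces of the link orbit category are enlarged, it holds for every topological group.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a topological group, and write $G_x$ for the isotropy group of a point $x$ in a $G$-space. An equivariant map $f:X\to Y$ is called \emph{isovariant} when the inclusion $G_x\subseteq G_{f(x)}$ is an equality for every $x$.

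\begin{exA}
Let the circle group rotate the disk $D^2$. The inclusion of the origin is isovariant and is an equivariant homotopy equivalence, but there is no isovariant map in the other direction. Isovariant homotopy theory sees the origin, the punctured disk, and the space of paths which start at the origin and stay away from it afterwards. The last two are circles up to homotopy, and the group acts on them continuously. A category which indexes these three spaces should therefore carry a topology.
\end{exA}

Isovariant maps appear already in Palais's classification of actions of compact Lie groups \cite{palais}. Their model category theory is recent. For a finite group $G$, Yeakel \cite{yeakel} associated a \emph{linking simplex} $\Delta^{\bH}_G$ to each chain $\bH$ of subgroups and organized the chains into the \emph{link orbit category} $\cL_G$. She proved that the category $\itop^\term$ of $G$-spaces and isovariant maps, with a formal terminal object, is Quillen equivalent to diagrams on $\cL_G$. The later work of Klang and Yeakel \cite{KY1,KY2} and of Toro Oquendo \cite{toro} also concerns finite groups, and we know of no version of the theorem for infinite groups.

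We fix a set $\cF$ of subgroups of $G$, use chains in $\cF$, and give $\cL_G$ its natural topology. A \emph{Hausdorff group} will mean a Hausdorff topological group whose underlying space is a $k$-space. Locally compact Hausdorff groups and metrizable groups are examples. Our main result is the following.

\begin{introA}
Let $G$ be a Hausdorff group, and let $\cF$ be a set of closed subgroups which are all locally compact or all normal. Then
\[
\Delta^\bullet_G\otimes_{\cL_G}-:\ \fun(\cL_G^{op},\topp)\rightleftarrows \itop^\term\ :\imap(\Delta^\bullet_G,-)
\]
is a Quillen equivalence.
\end{introA}

In particular, $\cF$ may consist of all closed subgroups when $G$ is locally compact or abelian. This covers all Lie groups, compact or not, all discrete groups and all profinite groups. The theorem also applies to compact isotropy in any Hausdorff group.

The equivariant Elmendorf theorem needs no hypothesis on the group, and one might expect the same here. That is false, even very near the abelian case.

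\begin{introB}
There is a separable metrizable group $G$ with an abelian subgroup of index two for which the adjunction above, with $\cF$ the set of all closed subgroups, is not a Quillen equivalence.
\end{introB}

The failure lies entirely in the morphism spaces of $\cL_G$. Let $\hL_G$ have the same objects as $\cL_G$, with all isovariant maps between linking simplices as morphisms.

\begin{introC}
For every topological group $G$ and every set $\cF$ of subgroups,
\[
\Delta^\bullet_G\otimes_{\hL_G}-:\ \fun(\hL_G^{op},\topp)\rightleftarrows \itop^\term\ :\imap(\Delta^\bullet_G,-)
\]
is a Quillen equivalence.
\end{introC}

\subsection*{Equivariant and stratified precursors}

Elmendorf \cite{elmendorf} compared $G$-spaces with diagrams on the orbit category, and Piacenza \cite{piacenza} obtained a Quillen equivalence for arbitrary topological groups. Dwyer and Kan \cite{DK} showed that such equivalences follow whenever mapping out of the chosen ``orbits'' is compatible with attaching cells. For spaces stratified over a poset, Douteau \cite{douteau} proved the corresponding equivalence with diagrams indexed on chains, and Waas \cite{waas} studied homotopy links of more general stratified cell complexes.

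Theorem \ref{allgroups} follows this pattern. Its geometric input is the idea of shrinking a simplex towards its most singular vertex, which we take from \cite[Lemma 3.2]{yeakel}. The definitions of the linking simplices, of $\cL_G$ and of the model structure are also Yeakel's, apart from the topology.

The main work in this paper is the computation of $\imap(\Delta^\bH_G,\Delta^\bK_G)$. For finite groups this is done in \cite{yeakel} by a straight-line homotopy. In general there are two further difficulties. First, a subgroup can be conjugate to a proper subgroup of itself, so it is not evident that an isovariant map sends strata into strata. Second, the group coordinate of a path need not converge as the path enters a more singular stratum. We show that this coordinate always has cluster points. For locally compact isotropy, this lets us straighten a family of maps one subgroup at a time, using a fibration theorem of Kramer and Murat Garc\'ia \cite{KM}. In the counterexample, the cluster points lie on a pseudo-arc and no straightening is possible.

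Section \ref{links} sets up the two indexing categories, and Section \ref{modelstr} constructs the model structures. Theorems \ref{mainthm} and \ref{allgroups} are proved in Section \ref{elmsection}, and the counterexample is given in Section \ref{countersection}.

\section{The topological link orbit category}\label{links}

As in \cite{yeakel}, $\topp$ is the category of $k$-spaces, with no separation axiom. Products, subspaces and mapping spaces are formed in $\topp$. Until further notice $G$ is any group object in $\topp$ and $\cF$ is any set of subgroups. A \emph{chain} is a sequence $\bH=(H_0<\dots<H_n)$ of members of $\cF$ with strict inclusions. Throughout, $\bH$ has length $n$ and $\bK=(K_0<\dots<K_m)$ has length $m$.

Let $v_0,\dots,v_n$ be the vertices of $\Delta^n$. For $t=(t_0,\dots,t_n)\in\Delta^n$, let $\mu(t)$ be the least $i$ with $t_i>0$. Then
\[
\mu((1-\lambda)t+\lambda t')=\min\{\mu(t),\mu(t')\}\qquad(0<\lambda<1).
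\]
We write $\Delta^n_i$, $\Delta^n_{\le i}$ and $\Delta^n_{\ge i}$ for the convex sets on which $\mu=i$, $\mu\le i$ and $\mu\ge i$. The set $\Delta^n_{\le i}$ is open. The set $\Delta^n_{\ge i}$ is the face spanned by $v_i,\dots,v_n$, and is the closure of $\Delta^n_i$. Our coordinates are those of \cite{yeakel} in reverse order.

\begin{defn}
The \emph{linking simplex} $\Delta^\bH=\Delta^\bH_G$ is the quotient of $G\times\Delta^n$ which identifies $(g,t)$ with $(g',t)$ when $gH_{\mu(t)}=g'H_{\mu(t)}$. We denote the class of $(g,t)$ by $\langle g,t\rangle$. The group acts on the first coordinate, and $\langle g,t\rangle$ has isotropy group $gH_{\mu(t)}g^{-1}$.
\end{defn}

For compact Lie groups, these are among Illman's equivariant simplices \cite{illman}. For subgroups $H$ and $K$, put $C(H,K)=\{\gamma\in G:\gamma^{-1}H\gamma=K\}$.

\begin{defn}
The \emph{link orbit category} $\cL_G$ has the chains as objects, and morphism spaces
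\[
\cL_G(\bH,\bK)=\coprod_{\iota}C_\iota/K_{\iota(0)},\qquad C_\iota=\bigcap_{i=0}^n C(H_i,K_{\iota(i)}).
\]
Here $\iota$ runs over the strictly increasing maps $\{0,\dots,n\}\to\{0,\dots,m\}$, and each summand has the quotient topology. Composition is induced by $(\iota',\gamma')\circ(\iota,\gamma)=(\iota'\iota,\gamma\gamma')$.
\end{defn}

The group $K_{\iota(0)}$ acts on $C_\iota$ from the right because it is contained in every $K_{\iota(i)}$. Let $\iota_*:\Delta^n\to\Delta^m$ be the affine map with $\iota_*v_i=v_{\iota(i)}$, so that $\mu(\iota_*t)=\iota(\mu(t))$. The formula
\[
\Delta^{(\iota,\gamma)}\langle g,t\rangle=\langle g\gamma,\iota_*t\rangle
\]
defines an isovariant map $\Delta^\bH\to\Delta^\bK$. We call such maps \emph{linear}. A linear map determines $\iota$ and $\gamma K_{\iota(0)}$, as one sees by evaluating at the vertices.

Products of quotient maps are quotient maps in $\topp$. Hence composition in $\cL_G$ is continuous, and $\Delta^\bullet_G$ is a continuous functor to the category $\itop$ of $G$-spaces and isovariant maps. For finite $G$ and $\cF$ the set of all subgroups, these are the category and the functor of \cite{yeakel}.

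\begin{ex}
If $G$ is abelian, then $\cL_G(\bH,\bK)$ is $G/H_0$ when $\bH$ is a subchain of $\bK$, and is empty otherwise. For the circle group and $\cF=\{e,G\}$, a diagram on $\cL_G$ is thus a span of $G$-spaces $F(e)\leftarrow F(e<G)\to F(G)$ with trivial action on $F(G)$.
\end{ex}

\begin{defn}
For a $G$-space $X$, let $L_\bH X=\imap(\Delta^\bH,X)$, topologized as a subspace of the mapping space. The \emph{enlarged link orbit category} $\hL_G$ has the chains as objects and $\hL_G(\bH,\bK)=L_\bH\Delta^\bK$.
\end{defn}

For a space $Z$, a map $Z\to L_\bH X$ is the same as an isovariant map $\Delta^\bH\times Z\to X$. Restricting to the points $\langle e,t\rangle$, this is the same as a continuous map
\[
\phi:Z\times\Delta^n\to X\quad\text{with}\quad G_{\phi(z,t)}=H_{\mu(t)}\ \text{ for all }(z,t).
\]
We call such a map a \emph{$Z$-family} in $L_\bH X$. This description involves the compact space $\Delta^n$ in place of $\Delta^\bH$, which need not be compact. It also shows that
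\begin{equation}\label{product}
L_\bH(X\times A)\cong L_\bH X\times\map(\Delta^n,A)
\end{equation}
when $G$ acts trivially on $A$.

\section{Model structures}\label{modelstr}

Let $\itop^\term$ be obtained from $\itop$ by adjoining a terminal object $T$, with no maps from $T$ to any $G$-space. We set $L_\bH T=\ast$. Then $\Delta^\bH\times-$ is left adjoint to $L_\bH:\itop^\term\to\topp$.

\begin{prop}\label{bicomplete}
The category $\itop^\term$ has all small limits and colimits.
\end{prop}

\begin{proof}
To form a limit, discard the terms equal to $T$. If nothing remains, the limit is $T$. Otherwise it is the subspace of the equivariant limit consisting of the tuples whose entries all have the same isotropy group.

A diagram containing $T$ has colimit $T$. For a diagram of $G$-spaces $X_a$, let $X$ be the equivariant colimit. The maps $X_a\to X$ are jointly surjective, and equivariant maps can only enlarge isotropy groups. So if an equivariant map $X\to Y$ restricts to isovariant maps on all $X_a$, then both $X\to Y$ and the maps $X_a\to X$ are isovariant. It follows that $X$ is the colimit when all $X_a\to X$ are isovariant. In the remaining case there is no cocone with vertex a $G$-space, and the colimit is $T$.
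\end{proof}

The last case does occur, for instance for the coequalizer of two distinct right translations of $G$. It does not occur when we attach a cell $\Delta^\bH\times D^d$ to a $G$-space along an isovariant map on $\Delta^\bH\times S^{d-1}$, or when we take a transfinite composite of such attachments. These colimits are the underlying ones. The next lemma handles them without any separation axiom.

\begin{lemma}\label{compact}
Let $X_0\to X$ be a transfinite composite in $\topp$ of pushouts of maps $B_\alpha\times S^{d_\alpha-1}\to B_\alpha\times D^{d_\alpha}$, where the $B_\alpha$ are arbitrary spaces. Every stage is a closed subspace of $X$. The image of a compact Hausdorff space in $X$ meets only finitely many of the open cells $B_\alpha\times\interior D^{d_\alpha}$.
\end{lemma}

\begin{proof}
Closed inclusions are preserved by pushouts and transfinite composites. Suppose the image contains points $(b_k,x_k)$, $k\in\mathbb N$, in distinct open cells $\alpha_k$. Put $Y_l=\bigcup_{k\ge l}B_{\alpha_k}\times\{x_k\}$. By transfinite induction $Y_l$ is closed: its preimage in a cell is a closed subset of the boundary together with at most one slice $B_{\alpha_k}\times\{x_k\}$. The sets $Y_l$ decrease, all meet the image, and have empty intersection. This contradicts compactness.
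\end{proof}

Give $\topp$ its usual model structure \cite[\S2.4]{hovey}, generated by $I=\{S^{d-1}\to D^d\}$ and $J=\{D^d\times\{0\}\to D^d\times[0,1]\}$. We use Kan's transfer theorem in the following form \cite[11.3.2]{hirsch}, \cite[A.1]{stephan}. Let $\mathcal M$ be complete and cocomplete, with a set of adjunctions $\Lambda_a:\topp\rightleftarrows\mathcal M:R_a$. Suppose that $\bigcup_a\Lambda_aI$ and $\bigcup_a\Lambda_aJ$ permit the small object argument, and that every $R_a$ takes relative $\bigcup_a\Lambda_aJ$-cell complexes to weak equivalences. Then these two sets generate a model structure on $\mathcal M$ whose weak equivalences and fibrations are detected by the $R_a$.

\begin{thm}\label{model}
There is a model structure on $\itop^\term$ in which $f$ is a weak equivalence, respectively a fibration, if and only if every $L_\bH f$ is one. It is generated by the sets $\{\Delta^\bH\times i:i\in I\}$ and $\{\Delta^\bH\times j:j\in J\}$, where $\bH$ runs over all chains. Every object is fibrant.
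\end{thm}

\begin{proof}
A relative cell complex with source $T$ is the identity of $T$. Every other relative cell complex, for either set, has the form considered in Lemma \ref{compact}, since the maps in $J$ are relative CW complexes. If $Z$ is compact Hausdorff, then so is $Z\times\Delta^n$. Hence a $Z$-family in the colimit of a sequence of relative cell complexes is a $Z$-family in some stage. This gives the required smallness. It also shows that the homotopy groups of $L_\bH(-)$ commute with such colimits.

A pushout of $\Delta^\bK\times j$, for $j\in J$, is the inclusion of an isovariant deformation retract. The functor $L_\bH$ preserves homotopies, so it takes this inclusion to a homotopy equivalence. By the first paragraph, it takes transfinite composites of such inclusions to weak equivalences. The transfer theorem now applies. All objects are fibrant because all spaces are.
\end{proof}

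Let $\cD$ be either $\cL_G$ or $\hL_G$, and let $\fun(\cD^{op},\topp)$ be the category of continuous functors. Apply the same proof, level by level, to the adjunctions between $\cD(-,\bK)\times-$ and evaluation at $\bK$. This gives the projective model structure of \cite{piacenza}. Its weak equivalences and fibrations are levelwise, and its generating cofibrations are the maps $\cD(-,\bK)\times i$ with $i\in I$.

The functor $R=\imap(\Delta^\bullet_G,-)$ sends $X$ to the diagram $\bH\mapsto L_\bH X$. Its left adjoint $\Lambda=\Delta^\bullet_G\otimes_\cD-$ sends $F$ to the coequalizer in $\itop^\term$ of
\[
\coprod_{\bH,\bK}\Delta^\bH\times\cD(\bH,\bK)\times F(\bK)\rightrightarrows\coprod_{\bH}\Delta^\bH\times F(\bH).
\]
The Yoneda lemma gives $\Lambda(\cD(-,\bK)\times A)\cong\Delta^\bK\times A$. Since $R$ preserves fibrations and weak equivalences, $(\Lambda,R)$ is a Quillen adjunction.

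\section{The isovariant Elmendorf theorem}\label{elmsection}

\begin{thm}\label{mainthm}
Let $G$ be a Hausdorff group, and let $\cF$ be a set of closed subgroups which are all locally compact or all normal. Then
\[
\Delta^\bullet_G\otimes_{\cL_G}-:\ \fun(\cL_G^{op},\topp)\rightleftarrows \itop^\term\ :\imap(\Delta^\bullet_G,-)
\]
is a Quillen equivalence.
\end{thm}

\begin{thm}\label{allgroups}
For every topological group $G$ and every set $\cF$ of subgroups,
\[
\Delta^\bullet_G\otimes_{\hL_G}-:\ \fun(\hL_G^{op},\topp)\rightleftarrows \itop^\term\ :\imap(\Delta^\bullet_G,-)
\]
is a Quillen equivalence.
\end{thm}

We first reduce both theorems to a statement about maps between linking simplices, and then compute those mapping spaces.

\subsection*{Reduction to linking simplices}

For an invariant open subset $U$ of a $G$-space $X$, let $L_\bH(X;U)$ be the open subset of $L_\bH X$ consisting of the maps which send $v_n$ into $U$.

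\begin{lemma}\label{shrink}
The inclusion $L_\bH U\to L_\bH(X;U)$ is a weak equivalence.
\end{lemma}

\begin{proof}
Let $\phi$ be a $D^d$-family in $L_\bH(X;U)$ whose restriction to $S^{d-1}$ lies in $L_\bH U$. For $0<\lambda\le1$, put $\phi_\lambda(z,t)=\phi(z,\lambda t+(1-\lambda)v_n)$. The change of coordinates preserves $\mu$ and fixes $v_n$. So $\phi_\lambda$ is again a family in $L_\bH(X;U)$ whose boundary lies in $L_\bH U$. By compactness of $D^d$, the whole of $\phi_\lambda$ lies in $L_\bH U$ for small $\lambda$.
\end{proof}

\begin{prop}\label{criterion}
Let $\cD$ be $\cL_G$ or $\hL_G$. The adjunction $(\Lambda,R)$ is a Quillen equivalence if and only if $\cD(\bH,\bK)\to L_\bH\Delta^\bK$ is a weak equivalence for all chains $\bH$ and $\bK$.
\end{prop}

\begin{proof}
The functor $R$ detects weak equivalences, and all objects of $\itop^\term$ are fibrant. So the adjunction is a Quillen equivalence exactly when the unit $F\to R\Lambda F$ is a weak equivalence for all cofibrant $F$. The maps in the statement are the components of the unit at the cofibrant diagrams $\cD(-,\bK)$. This proves necessity.

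For sufficiency, we may pass to retracts and assume that $F$ is a cell complex. We use induction on the cells. The functor $\Lambda$ takes cell complexes to cell complexes, so limit stages are covered by Lemma \ref{compact}, as in the proof of Theorem \ref{model}.

Suppose that the unit is a weak equivalence for a cell complex $F$, and that $F'$ is obtained by attaching $\cD(-,\bK)\times D^d$. Fix $\bH$, and write $P=\cD(\bH,\bK)$, $X=\Lambda F$ and $X'=\Lambda F'$. We have open covers $X'=U\cup V$ and $F'(\bH)=U'\cup V'$, where
\begin{align*}
U&=X\cup\bigl(\Delta^\bK\times(D^d\setminus0)\bigr),& V&=\Delta^\bK\times\interior D^d,\\
U'&=F(\bH)\cup\bigl(P\times(D^d\setminus0)\bigr),& V'&=P\times\interior D^d.
\end{align*}
The unit restricts to maps
\[
U'\to L_\bH U,\qquad V'\to L_\bH V,\qquad U'\cap V'\to L_\bH(U\cap V).
\]
The first is a weak equivalence by induction, since $U'$ deformation retracts to $F(\bH)$ and $U$ deformation retracts isovariantly to $X$. The other two have the form $P\times A\to L_\bH(\Delta^\bK\times A)$, and are weak equivalences by \eqref{product} and the hypothesis.

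The open sets $L_\bH(X';U)$ and $L_\bH(X';V)$ cover $L_\bH X'$, and their intersection is $L_\bH(X';U\cap V)$. By Lemma \ref{shrink}, the unit $F'(\bH)\to L_\bH X'$ is a map of excisive triads which is a weak equivalence on both open sets and on their intersection. Such a map is a weak equivalence \cite[\S10.7]{may}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allgroups}]
For $\cD=\hL_G$, the maps in Proposition \ref{criterion} are identities.
\end{proof}

\subsection*{Maps into a linking simplex}

From now on $G$ is a Hausdorff group and the members of $\cF$ are closed. The set $C(H,K)$ is empty or a left coset of the closed subgroup $N_G(K)$, so it is closed. Thus $C_\iota/K_{\iota(0)}$ is a closed subspace of $G/K_{\iota(0)}$.

The space $\Delta^\bK$ has continuous coordinate functions
\[
\sigma:\Delta^\bK\to\Delta^m,\qquad \pi_j:\sigma^{-1}(\Delta^m_{\le j})\to G/K_j,
\]
given by $\sigma\langle g,s\rangle=s$ and $\pi_j\langle g,s\rangle=gK_j$. A point $x$ is determined by $s=\sigma(x)$ and $\pi_{\mu(s)}(x)$. The domains of the $\pi_j$ are open, so $\Delta^\bK$ is Hausdorff.

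These coordinates do not determine the topology in general. Call a subset of $\Delta^\bK$ \emph{bounded} if, for every $j$ and every sequence $\langle g_k,s_k\rangle$ in the subset with all $\mu(s_k)=j$, the sequence $g_kK_j$ has a cluster point in $G/K_j$.

\begin{lemma}\label{continuity}
Let $P$ be a compact metrizable space. A function $\psi:P\to\Delta^\bK$ is continuous if and only if its image is bounded, $\sigma\psi$ is continuous, and each $\pi_j\psi$ is continuous on its domain.
\end{lemma}

\begin{proof}
Let $\psi$ be continuous. Suppose that $x_k=\langle g_k,s_k\rangle$ is a sequence in its image with $\mu(s_k)=j$ such that $g_kK_j$ has no cluster point. Then the closed sets $g_kK_j\times\{s_k\}$ form a locally finite family in $G\times\Delta^m$. They are the preimages of the points $x_k$, so every tail $\{x_k:k\ge l\}$ is closed in $\Delta^\bK$. No point occurs infinitely often in the sequence, so the tails have empty intersection. This contradicts the compactness of $P$.

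Conversely, assume the three conditions. If $\psi$ is not continuous, there are $p_k\to p$ and an open neighborhood $O$ of $\psi(p)$ containing none of the points $x_k=\psi(p_k)=\langle g_k,s_k\rangle$. Pass to a subsequence on which $\mu(s_k)=j$ is constant. Then $s_k$ converges to $s=\sigma\psi(p)\in\Delta^m_{\ge j}$. Choose a cluster point $gK_j$ of $g_kK_j$. The evident map $G/K_j\times\Delta^m_{\ge j}\to\Delta^\bK$ is continuous, so $x=\langle g,s\rangle$ is a cluster point of $x_k$. In particular $x\notin O$. For $l=\mu(s)$, the point $\pi_l(x)$ is a cluster point of the sequence $\pi_l(x_k)$, which converges to $\pi_l\psi(p)$. As $G/K_l$ is Hausdorff, we get $x=\psi(p)$, a contradiction.
\end{proof}

Kramer and Murat Garc\'ia \cite{KM} prove that $B\to B/A$ is a Serre fibration whenever $A$ is a locally compact pro-Lie subgroup of a Hausdorff topological group $B$. We need a small extension.

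\begin{lemma}\label{fibration}
If $A$ is a locally compact subgroup of a Hausdorff topological group $B$, then $B\to B/A$ is a Serre fibration.
\end{lemma}

\begin{proof}
By the Gleason--Yamabe theorem \cite{MZ}, $A$ has an open pro-Lie subgroup $A'$. Choose an open neighborhood $O$ of $e$ in $B$ with $O^{-1}O\cap A\subseteq A'$. The open equivariant surjection $B/A'\to B/A$ is injective on $OA'/A'$, so it is a local homeomorphism.

Let $f:Q\to B/A$ be a map from a cube. On a small cubical neighborhood of any point, $f$ lifts to $B/A'$, and then by \cite{KM} to a map $\tilde f$ into $B$. The formula $(q,a)\mapsto(q,\tilde f(q)a)$ trivializes the pullback $f^*B\to Q$ over this neighborhood. So every such pullback is a fiber bundle, and the homotopy lifting property for cubes follows.
\end{proof}

\begin{lemma}\label{representatives}
Suppose $K_m$ is locally compact, and let $\psi:Q\to\Delta^\bK$ be a continuous map from a cube. There is a compact set $\Omega\subseteq G$ such that every point of $\psi(Q)$ has the form $\langle g,s\rangle$ with $g\in\Omega$.
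\end{lemma}

\begin{proof}
By Lemma \ref{fibration}, $\pi_m\psi$ lifts to a map $u:Q\to G$. Put $\psi'(q)=u(q)^{-1}\psi(q)$, and let $Y_j\subseteq K_m/K_j$ be the set of cosets $\pi_j\psi'(q)$ for which $\mu(\sigma\psi'(q))=j$. By Lemma \ref{continuity}, every sequence in $Y_j$ has a cluster point in the closed subspace $K_m/K_j$ of $G/K_j$.

The space $K_m/K_j$ is locally compact. It is a disjoint union of $\sigma$-compact open sets, namely the orbits of an open $\sigma$-compact subgroup of $K_m$. The set $Y_j$ meets only finitely many of these. Their union is exhausted by a sequence of relatively compact open sets, and $Y_j$ lies in one of them, since otherwise it would contain a sequence with no cluster point. The map $K_m\to K_m/K_j$ is open, so $Y_j$ lies in the image of a compact set $\Omega_j\subseteq K_m$. Take $\Omega=u(Q)\cdot\bigcup_j\Omega_j$.
\end{proof}

The next lemma shows that an isovariant map sends strata into strata, even when some of the $K_j$ are conjugate. It also shows that the subgroups in $\bH$ are conjugated into $\bK$ simultaneously.

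\begin{lemma}\label{strata}
Suppose $K_m$ is locally compact. Let $Z$ be a closed disk and $\phi$ a $Z$-family in $L_\bH\Delta^\bK$. There is a strictly increasing map $\iota$ such that
\begin{equation}\label{type}
\mu(\sigma\phi(z,t))=\iota(\mu(t))\quad\text{for all }(z,t).
\end{equation}
Put $C_i=\bigcap_{l\le i}C(H_l,K_{\iota(l)})$. For each $i$ there is a compact set $\Gamma_i\subseteq Z\times\Delta^n_{\ge i}\times C_i$ which projects onto $Z\times\Delta^n_{\ge i}$, such that $\phi(z,t)=\langle g,\sigma\phi(z,t)\rangle$ for all $(z,t,g)\in\Gamma_i$.
\end{lemma}

\begin{proof}
Choose $\Omega$ as in Lemma \ref{representatives}, and let
\[
\Gamma=\{(z,t,g)\in Z\times\Delta^n\times\Omega:\phi(z,t)=\langle g,\sigma\phi(z,t)\rangle\}.
\]
This set is compact because $\Delta^\bK$ is Hausdorff, and it projects onto $Z\times\Delta^n$. For $(z,t,g)\in\Gamma$ with $\mu(t)=i$, isovariance says that $g^{-1}H_ig=K_{\mu(\sigma\phi(z,t))}$. The $K_j$ are distinct subgroups, so
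\begin{equation}\label{detect}
\mu(\sigma\phi(z,t))=j\iff g\in C(H_i,K_j).
\end{equation}
The subset of $Z\times\Delta^n_i$ on which $\mu\sigma\phi=j$ is therefore the intersection of $Z\times\Delta^n_i$ with the projection of the compact set $\{(z,t,g)\in\Gamma:g\in C(H_i,K_j)\}$. So it is relatively closed. Finitely many such subsets partition the connected space $Z\times\Delta^n_i$. Hence $\mu\sigma\phi$ has a constant value $\iota(i)$ there, which gives \eqref{type}.

Let $\Gamma_i=\Gamma\cap(Z\times\Delta^n_{\ge i}\times C_i)$ and $\Gamma_{-1}=\Gamma$. We prove surjectivity by induction on $i$. A point $(z,t)\in Z\times\Delta^n_i$ lifts to some $(z,t,g)\in\Gamma_{i-1}$, and this lift lies in $\Gamma_i$ by \eqref{detect}. The projection of $\Gamma_i$ is closed and contains $Z\times\Delta^n_i$, so it is all of $Z\times\Delta^n_{\ge i}$.

In particular $C_n$ contains an element $\gamma$. The groups $K_{\iota(i)}=\gamma^{-1}H_i\gamma$ increase strictly with $i$, and hence so does $\iota$.
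\end{proof}

\subsection*{Straightening isovariant maps}

\begin{prop}\label{mapping}
Suppose that $K_m$ is locally compact, or that every $K_j$ is normal in $G$. Then $\cL_G(\bH,\bK)\to L_\bH\Delta^\bK$ is a weak equivalence.
\end{prop}

\begin{proof}
Let $Z=D^d$ with $d\ge0$, and let $\phi$ be a $Z$-family such that $\phi(z,-)$ is linear for $z\in\partial Z$. There is a strictly increasing $\iota$ satisfying \eqref{type}. In the locally compact case this is Lemma \ref{strata}. In the normal case $\langle g,s\rangle$ has isotropy group $K_{\mu(s)}$, and $\iota$ is determined by $H_i=K_{\iota(i)}$. Write $K'_i=K_{\iota(i)}$.

We will deform $\phi$, relative to $\partial Z$, to a family of linear maps with this $\iota$. Such a family comes from the continuous map
\[
Z\to C_\iota/K'_0\subseteq G/K'_0,\qquad z\mapsto\pi_{\iota(0)}\phi(z,v_0).
\]
Since $\cL_G(\bH,\bK)\to L_\bH\Delta^\bK$ is injective, this will solve every lifting problem against $\partial Z\to Z$ up to homotopy relative to $\partial Z$, and so prove the proposition.

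\medskip\noindent\emph{Step 1: the simplex coordinate.}
Write $\phi(z,t)=\langle g,s\rangle$, and consider
\[
(z,t,\lambda)\mapsto\langle g,(1-\lambda)s+\lambda\iota_*t\rangle,\qquad 0\le\lambda\le1.
\]
By \eqref{type}, $\mu$ is constant along the segment from $s$ to $\iota_*t$. So the formula is well defined, and it changes neither the isotropy groups nor the coordinates $\pi_j$. It is continuous by Lemma \ref{continuity}, and it is stationary for $z\in\partial Z$. We may thus assume that $\sigma\phi(z,t)=\iota_*t$.

By Lemma \ref{continuity}, a family with this property is the same as a list of continuous maps
\[
g_i=\pi_{\iota(i)}\phi:Z\times\Delta^n_{\le i}\to G/K'_i\qquad(0\le i\le n)
\]
satisfying three conditions:
\begin{enumerate}
\item[(a)] for $i<n$, the image of $g_i(z,t)$ in $G/K'_{i+1}$ is $g_{i+1}(z,t)$;
\item[(b)] if $\mu(t)=i$, then $g_i(z,t)$ has isotropy group $H_i$;
\item[(c)] every sequence in $g_i(Z\times\Delta^n_i)$ has a cluster point in $G/K'_i$.
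\end{enumerate}
Homotopies have the same description, with $Z\times[0,1]$ in place of $Z$. By (a) and (b), $\phi(z,-)$ is linear exactly when all the $g_i(z,-)$ are constant.

\medskip\noindent\emph{Step 2: the normal case.}
Use the homotopy $g_i(z,(1-\lambda)t+\lambda v_0)$. Condition (a) is clear, and (b) holds because every point of $G/K'_i$ has isotropy group $K'_i=H_i$. The values on $Z\times[0,1]\times\Delta^n_i$ lie in the union of $g_i(Z\times\Delta^n_i)$ and the projection of $g_0(Z\times\Delta^n_0)$, which gives (c). The homotopy is stationary on $\partial Z$ and ends with constant maps, so this case is finished.

\medskip
For the rest of the proof $K_m$ is locally compact. We use descending induction on $r=n,\dots,0$. Assuming that $g_i(z,-)$ is constant for all $i>r$ and all $z$, we make $g_r(z,-)$ constant by homotopies which leave the $g_i$ with $i>r$ unchanged. For $i\le r$, let $E_i$ be the face spanned by $v_i,\dots,v_r$. Define
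\[
\rho:\Delta^n_{\le r}\to E_0,\qquad\rho(t)=\frac{(t_0,\dots,t_r,0,\dots,0)}{t_0+\dots+t_r},
\]
and note that $\mu(\rho(t))=\mu(t)$.

\medskip\noindent\emph{Step 3: retracting to a closed face.}
For $i\le r$, replace $g_i(z,t)$ by $g_i(z,(1-\lambda)t+\lambda\rho(t))$. Condition (a) holds for $i<r$ because both maps are reparametrized in the same way. It holds for $i=r<n$ because $g_{r+1}(z,-)$ is constant. Conditions (b) and (c) hold because $\mu$ is preserved. This homotopy is stationary on $\partial Z$. After performing it we have
\begin{equation}\label{rho}
g_r(z,t)=g_r(z,\rho(t)).
\end{equation}

\medskip\noindent\emph{Step 4: lifting to the group.}
Apply Lemma \ref{strata} to the current family, obtaining $C_i$ and $\Gamma_i$. We construct a continuous map $u:Z\times E_0\to G$ such that
\begin{equation}\label{lift}
\begin{gathered}
u(z,t)K'_r=g_r(z,t),\qquad u(Z\times E_i)\subseteq C_i\ \ (i\le r),\\
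u(z,t)=u(z,v_r)\ \ (z\in\partial Z).
\end{gathered}
\end{equation}
The set $C_i$ is a left coset of $N_i=\bigcap_{l\le i}N_G(K'_l)$, and $A_i=N_i\cap K'_r$ is locally compact. By Lemma \ref{fibration}, $C_i\to C_i/A_i$ is a surjective Serre fibration, where the target has the quotient topology.

The map $C_i/A_i\to G/K'_r$ is injective. By Lemma \ref{strata}, its image contains $g_r(Z\times E_i)$, so $g_r$ determines a function $f_i:Z\times E_i\to C_i/A_i$. The injection need not be an embedding, but $f_i$ is nevertheless continuous. Indeed, the projection
\[
\Gamma_i\cap(Z\times E_i\times C_i)\to Z\times E_i
\]
is a surjection of compact Hausdorff spaces, hence a quotient map. Its composite with $f_i$ is the continuous map $(z,t,g)\mapsto gA_i$.

Since $Z\times E_r=Z\times\{v_r\}$ is a disk, $f_r$ lifts to $C_r$. This defines $u$ on $Z\times E_r$. Suppose that $i<r$ and that $u$ has been defined on $Z\times E_{i+1}$. Extend it over $\partial Z\times E_i$ by $u(z,t)=u(z,v_r)$. This still lifts $g_r$, because $g_r(z,-)$ is constant for $z\in\partial Z$. Its values lie in $C_{i+1}\subseteq C_i$, so it is a partial lift of $f_i$. The inclusion
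\[
(Z\times E_{i+1})\cup(\partial Z\times E_i)\subseteq Z\times E_i
\]
is a relative CW complex and a homotopy equivalence. Hence the partial lift extends to a lift $Z\times E_i\to C_i$ of $f_i$. At $i=0$ we obtain \eqref{lift}.

\medskip\noindent\emph{Step 5: contracting the lift.}
For $t\in\Delta^n_{\le r}$, put
\[
t^\lambda=(1-\lambda)\rho(t)+\lambda v_r,\qquad h_\lambda(z,t)=u(z,t^\lambda)\,u(z,\rho(t))^{-1}.
\]
For $i\le r$, replace $g_i(z,t)$ by $h_\lambda(z,t)g_i(z,t)$. We have $h_\lambda(z,t)=e$ when $\lambda=0$ or $z\in\partial Z$. By \eqref{rho} and \eqref{lift},
\begin{equation}\label{final}
h_\lambda(z,t)g_r(z,t)=g_r(z,t^\lambda).
\end{equation}
Condition (a) holds for $i<r$ because the projections are equivariant. For $i=r<n$ it follows from \eqref{final} and the constancy of $g_{r+1}(z,-)$.

If $\mu(t)=i\le r$, then $\rho(t)$ and $t^\lambda$ both lie in $E_i$. The values of $u$ at these points lie in $C(H_i,K'_i)$, so $h_\lambda(z,t)$ normalizes $H_i$. This proves (b).

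The values of $h_\lambda$ lie in the compact set $u(Z\times E_0)\,u(Z\times E_0)^{-1}$. By Lemma \ref{representatives}, $g_i(Z\times\Delta^n_i)$ lies in the image of a compact subset of $G$. This proves (c).

At $\lambda=1$, formula \eqref{final} gives the constant value $g_r(z,v_r)$, which completes the inductive step. After the step $r=0$, all the $g_i(z,-)$ are constant and the family is linear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Every chain $\bK$ in $\cF$ satisfies the hypothesis of Proposition \ref{mapping}. Now apply Proposition \ref{criterion} with $\cD=\cL_G$.
\end{proof}

\section{A counterexample}\label{countersection}

\begin{thm}\label{counter}
There is a separable metrizable group $G$ with an abelian subgroup of index two, and a closed subgroup $K$, with the following property. If $\cF$ is any set of closed subgroups containing $e$ and $K$, then the adjunction of Theorem \ref{mainthm} is not a Quillen equivalence.
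\end{thm}

Let $Y\subset\mathbb R^2$ be a pseudo-arc \cite{bing}. We use only that $Y$ has more than one point, that it contains no arc, and that it is the intersection of closed topological disks $D_0\supseteq D_1\supseteq\cdots$. The last property holds for every plane continuum which does not separate the plane.

Let $V$ be the free abelian group on the set $D_0$, and let $W$ be the subgroup generated by $Y$. Choose continuous real functions $f_0,f_1,\dots$ on $D_0$ which include a uniformly dense subset of all continuous functions, and a uniformly dense subset of those vanishing on $Y$. Extend each $f_k$ to a homomorphism $V\to\mathbb R$.

By Urysohn's lemma and density, $(f_k):V\to\mathbb R^{\mathbb N}$ is injective. We give $V$ the subspace topology. It is then a separable metrizable group, and the inclusion $D_0\to V$ is continuous. For the same reason, $W$ is the common kernel of those $f_k$ which vanish on $Y$, so it is closed. Put
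\[
G=V\rtimes\{\pm1\},\qquad K=W\rtimes\{\pm1\},
\]
where $-1$ acts by negation.

\begin{lemma}\label{nopaths}
We have $N_G(K)=K$, and every path in $K$ is constant.
\end{lemma}

\begin{proof}
Conjugating $(0,-1)$ by $(v,\pm1)$ gives $(2v,-1)$. Since $V/W$ is torsion free, this lies in $K$ only if $v\in W$. This proves the first claim.

Let $Y_1,\dots,Y_k$ be pairwise disjoint sets, each the intersection of $Y$ with a closed round disk of rational center and radius. Let $a_1,\dots,a_k$ be nonzero integers. The map
\[
Y_1\times\dots\times Y_k\to W,\qquad(y_1,\dots,y_k)\mapsto\textstyle\sum_i a_iy_i,
\]
is a continuous injection from a compact space, hence a closed embedding. A nonconstant path in a Hausdorff space has an arc in its image. So every path in $Y$ is constant, and the image of this embedding contains no arc.

There are countably many such images, and together with $\{0\}$ they cover $W$. If $W$ contained an arc, then by Baire's theorem one of them would contain a subarc. Thus every path in $W$, and hence in $K$, is constant.
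\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $\bK=(e<K)$. Then $\cL_G(\bK,\bK)=N_G(K)=K$, whose path components are points by Lemma \ref{nopaths}. Choose distinct points $y,y'\in Y$, regarded as elements of $K$. We will join the linear maps $\Delta^{(\mathrm{id},y)}$ and $\Delta^{(\mathrm{id},y')}$ by a path in $L_\bK\Delta^\bK$.

For each $k$, choose a path $\alpha_k$ from $y$ to $y'$ in $D_k$, and a homotopy in $D_k$ from $\alpha_k$ to $\alpha_{k+1}$ which fixes the endpoints. These homotopies assemble to a map $h:[0,1]\times[0,\infty)\to D_0$ with
\[
h(0,\tau)=y,\qquad h(1,\tau)=y',\qquad h([0,1]\times[k,\infty))\subseteq D_k.
\]
Regard $D_0$ as a subset of $G$, and define $\phi:[0,1]\times\Delta^1\to\Delta^\bK$ by
\[
\phi(z,t)=\langle h(z,t_1/t_0),t\rangle\quad(t_0>0),\qquad\phi(z,v_1)=\langle e,v_1\rangle.
\]
The isotropy group of $\phi(z,t)$ is $e$ when $t_0>0$ and is $K$ when $t=v_1$.

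We check continuity with Lemma \ref{continuity}. The image is bounded because $D_0$ is compact. The maps $\sigma\phi$ and $\pi_0\phi$ are continuous, and so is $\pi_1\phi$ where $t_0>0$. The preimage in $D_0$ of an open neighborhood of $eK\in G/K$ is an open set containing $Y$, so it contains some $D_k$. Therefore $\pi_1\phi$ is also continuous at the points $(z,v_1)$.

Since $y,y'\in K$, we have $\phi(0,t)=\langle y,t\rangle$ and $\phi(1,t)=\langle y',t\rangle$ for all $t$, including $t=v_1$. So $\phi$ is the required path, and $\cL_G(\bK,\bK)\to L_\bK\Delta^\bK$ is not injective on path components. By Proposition \ref{criterion}, the adjunction is not a Quillen equivalence.
\end{proof}

\begin{rem}
The group $G$ above is not completely metrizable. We do not know whether $\cL_G$ can be used in place of $\hL_G$ for every Polish group, with $\cF$ the set of all closed subgroups.
\end{rem}

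\end{document}
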